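\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{frontmatter}

\title{A maximum principle for the solid angles of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension the product of the solid angles of a Euclidean simplex is largest exactly when the simplex is regular. In particular, every simplex has a solid angle no larger than that of the regular simplex. This answers a question of Karasev, Kyn\v{c}l, Pat\'{a}k, Pat\'{a}kov\'{a} and Tancer, which Akopyan and Karasev had settled in dimension three. The usual Laplacian on the vertices of a simplex may have negative coefficients. We replace it by an operator whose coefficients are forced to be positive by an extremal condition at each vertex, and we estimate its determinant. The result also lowers the upper bound for the constant in Pach's selection theorem.
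\end{abstract}

\end{frontmatter}

\section{Introduction}

Every triangle has an angle of at most $\pi/3$, because the sum of its angles is fixed. In higher dimensions the sum of the solid angles of a simplex is not fixed, and already for tetrahedra it is not largest at the regular one (see \cite{gaddum}). Karasev, Kyn\v{c}l, Pat\'{a}k, Pat\'{a}kov\'{a} and Tancer \cite{kkppt} asked whether every $d$-simplex nevertheless has a solid angle no larger than that of the regular $d$-simplex. They were led to the question by Pach's selection theorem \cite{pach}. Measuring angles as fractions of the sphere, they bounded the smallest angle by $(2\log d/d)^{d/2}$ up to a polynomial factor. Akopyan and Karasev \cite{akopyankarasev} answered the question for $d=3$, and for $d=4$ among simplices close to the regular one. We know of no solution in higher dimensions.

Our approach has parallels with Glickenstein's maximum principle for the combinatorial Yamabe flow \cite{glickenstein}, which concerns the ball packing metrics of Cooper and Rivin \cite{cooperrivin}. That argument has two parts. The first ranks the solid angles of a tetrahedron by radii attached to its vertices, using a path which exchanges two vertices and is symmetric at its midpoint. The second deals with a Laplacian whose coefficients can be negative, and recovers the necessary signs from an extremal property of the vertex at which it is evaluated. We shall see that the first part applies directly to our question when $d=3$. A general simplex carries no such radii.

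In this paper we attach to each vertex of an arbitrary simplex a length, called its reach. A symmetrizing path shows that a large reach forces a small solid angle. The extremal condition defining the reach produces a Laplacian with positive coefficients, and the matrix-tree theorem then shows that the reaches cannot all be small. We conclude that the solid angles $\alpha_{0},\ldots,\alpha_{d}$ of any $d$-simplex satisfy
\[
\alpha_{0}\alpha_{1}\cdots\alpha_{d}\leq\alpha_{\ast}^{d+1},
\]
where $\alpha_{\ast}$ is the solid angle of the regular simplex, with equality only in the regular case (Theorem \ref{main}). This answers the question in all dimensions. We also deduce that Pach's constant is at most $2\alpha_{\ast}$.

\section{Parabolic operators}

Throughout, $d\geq2$, $n=d+1$ and $\mathcal{S}=\{0,\ldots,d\}$. We consider operators on functions $f:\mathcal{S}\rightarrow\mathbb{R}$ of the form
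\begin{equation}
(\triangle f)_{i}=\sum_{j\neq i}a_{ij}\left(f_{j}-f_{i}\right). \label{laplacian}
\end{equation}
They act on vector valued functions one coordinate at a time.

\begin{defn}
The operator (\ref{laplacian}) is \emph{parabolic} if $a_{ij}>0$ for all $i\neq j$.
\end{defn}

The word is borrowed from \cite{glickenstein}, where it refers to $\frac{d}{dt}-\triangle$. We require strict positivity, and we do not require self-adjointness.

Let $\tau_{k}$ be the minor of the matrix $-\triangle$ obtained by deleting row $k$ and column $k$, and let $\tau=\sum_{k}\tau_{k}$. A \emph{rooted tree} is a spanning tree on $\mathcal{S}$ with one vertex chosen as the root and all edges directed toward it. Its \emph{weight} is the product of the $a_{ij}$ over its edges $i\rightarrow j$. Tutte's matrix-tree theorem \cite{tutte} states that $\tau_{k}$ is the sum of the weights of the trees with root $k$.

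\begin{prop}
\label{parabolic}Let $\triangle$ be parabolic.
\begin{enumerate}
\item[(a)] The operator $\triangle$ has rank $d$, each $\tau_{k}$ is positive, and $\sum_{k}\tau_{k}(\triangle f)_{k}=0$ for all $f$.
\item[(b)] If $v_{0},\ldots,v_{d}\in\mathbb{R}^{d}$ span a simplex of volume $V$, then the points $(\triangle v)_{i}$ span a simplex of volume $\tau V$.
\item[(c)] We have
\[
\tau\geq n^{d}\Big(\prod_{i\neq j}a_{ij}\Big)^{1/n},
\]
where the product is over ordered pairs. Equality holds only if all the $a_{ij}$ are equal.
\end{enumerate}
\end{prop}

\begin{pf}
All weights are positive, so $\tau_{k}>0$. Hence the rank is $d$ and the kernel consists of the constants. The columns of the adjugate of $-\triangle$ lie in this kernel, so each row of the adjugate is $(\tau_{0},\ldots,\tau_{d})$. The adjugate times $\triangle$ is zero, which gives (a).

Let $L$ be the map induced by $-\triangle$ on functions modulo constants. Then $\det(xI-\triangle)=x\det(xI+L)$, and the coefficient of $x$ shows that $\det L=\tau$. If $v^{1},\ldots,v^{d}$ are the coordinates of $v$, viewed as functions on $\mathcal{S}$, then
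\[
d!\,V=\left\vert \det\left(\mathbf{1},v^{1},\ldots,v^{d}\right)\right\vert .
\]
This determinant is an alternating $d$-form on functions modulo constants. Replacing $v$ by $\triangle v$ therefore multiplies its absolute value by $\tau$, which is (b).

By Cayley's formula there are $n^{d}$ rooted trees. Each has $d$ edges, so by symmetry each of the $nd$ ordered pairs is an edge of exactly $n^{d-1}$ of them. The inequality in (c) is thus the arithmetic-geometric mean inequality for their weights.

In the case of equality all the weights agree. Fix a rooted tree on $\mathcal{S}\setminus\{i\}$ and attach $i$ as a leaf to any vertex $j$. Comparing the resulting trees shows that $a_{ij}=a_{i}$ does not depend on $j$. A tree with root $k$ then has weight $\prod_{i\neq k}a_{i}$, so all the $a_{i}$ agree. \qed
\end{pf}

\section{Solid angles and conformal tetrahedra}

Simplices are always nondegenerate. If a simplex has vertices $v_{0},\ldots,v_{d}\in\mathbb{R}^{d}$, let $C_{i}$ be the convex cone generated by the vectors $v_{j}-v_{i}$. The \emph{solid angle} $\alpha_{i}$ is the fraction of the unit sphere which lies in $C_{i}$. Equivalently, it is the standard Gaussian measure of $C_{i}$. We write $\alpha_{\ast}$ for the solid angle of the regular $d$-simplex.

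We first explain how the question leads to \cite{glickenstein} when $d=3$. A tetrahedron is \emph{conformal} if its edge lengths have the form $\ell_{ij}=r_{i}+r_{j}$ with all $r_{i}>0$. The monotonicity lemma of \cite[Section 5]{glickenstein} states that in a conformal tetrahedron
\begin{equation}
r_{i}\leq r_{j}\quad\text{if and only if}\quad\alpha_{i}\geq\alpha_{j}. \label{monotone}
\end{equation}
These are the tetrahedra which appear when one tries to make all four angles large.

\begin{prop}
\label{conformal}Let $w_{0},\ldots,w_{3}>0$. The function $\min_{i}\alpha_{i}/w_{i}$ attains a maximum on the set of tetrahedra. Every maximizer is conformal, and its four ratios $\alpha_{i}/w_{i}$ are equal.
\end{prop}

\begin{pf}
Let $\nu_{j}$ be the inner unit normal of the face opposite $v_{j}$, so that
\[
C_{i}=\left\{x:\langle x,\nu_{j}\rangle\geq0\text{ for all }j\neq i\right\}.
\]
This formula extends $\alpha_{i}$ continuously to the compact set of quadruples of unit vectors admitting a nontrivial linear relation with nonnegative coefficients. If such a relation omits $\nu_{i}$, then $\alpha_{i}=0$. If the vectors do not span $\mathbb{R}^{3}$, there is a second independent relation, and adding a suitable multiple of it gives a nonnegative relation which omits some vector. So at a maximum the vectors span and satisfy a positive relation, which means that they are the normals of a tetrahedron.

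Let $\theta_{ij}$ be the dihedral angle at the edge $\{i,j\}$, so that $4\pi\alpha_{i}=\sum_{j\neq i}\theta_{ij}-\pi$. The only variations of the normals which preserve all the $\theta_{ij}$ to first order are infinitesimal rotations. Hence the variations of $\theta$ form a space of dimension $8-3=5$. By the Schl\"{a}fli formula this space is the hyperplane $\sum\ell_{ij}\,d\theta_{ij}=0$.

At a maximum, no variation increases all of the smallest ratios to first order. By separation there are $\lambda_{i}\geq0$, not all zero and supported on the smallest ratios, such that $\sum\lambda_{i}\,d\alpha_{i}$ vanishes on this hyperplane. Thus $\lambda_{i}+\lambda_{j}=\mu\ell_{ij}$ for some $\mu>0$. Finally $2\lambda_{i}=\mu(\ell_{ij}+\ell_{ik}-\ell_{jk})>0$ for every $i$, so all four ratios are smallest. \qed
\end{pf}

If the $w_{i}$ are equal, (\ref{monotone}) shows that the maximizer is regular. This recovers the three-dimensional theorem of \cite{akopyankarasev}. For $d\geq4$ the Schl\"{a}fli formula involves volumes of faces instead of lengths, and the multipliers are no longer radii. The next two sections construct substitutes for the radii and for (\ref{monotone}). They do not depend on Proposition \ref{conformal}.

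\section{Parabolicity of $\triangle$}

Any choice of one vector in each cone $C_{i}$ can be written as $(\triangle v)_{i}$ with nonnegative coefficients. The most obvious direction to associate with $v_{i}$ is that of the altitude, but the altitude need not lie in $C_{i}$. Indeed, if $b_{i}$ are the barycentric coordinates, the finite element Laplacian has coefficients $a_{ij}=-\langle\nabla b_{i},\nabla b_{j}\rangle$ and satisfies $(\triangle v)_{i}=-\nabla b_{i}$. It has a negative coefficient for each obtuse dihedral angle.

The lengths of the altitudes are also too small for our purpose. For a tetrahedron collapsing onto a square, the altitudes and the volume $V$ are of the same order, so all the altitudes are much smaller than $V^{1/3}$. We therefore let each vertex choose its own direction.

\begin{defn}
The \emph{reach} of the vertex $i$ is the number $\rho_{i}>0$ given by
\[
\rho_{i}^{d}=\max\prod_{j\neq i}\langle v_{j}-v_{i},u\rangle ,
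\]
where the maximum is over unit vectors $u$ for which every factor is nonnegative. We fix a maximizing vector $u_{i}$.
\end{defn}

The maximum exists by compactness. It is positive because the vectors $v_{j}-v_{i}$, $j\neq i$, form a basis.

In a triangle, $u_{i}$ bisects the angle at $v_{i}$. The half-angle formula then gives $\rho_{i}^{2}=(r_{0}+r_{1}+r_{2})\,r_{i}$, where $\ell_{ij}=r_{i}+r_{j}$. So in the plane the reaches rank the vertices exactly as the radii do.

Extremality now supplies the signs, whatever the shape of the simplex.

\begin{lem}
\label{signs}The coefficients
\[
a_{ij}=\frac{1}{d\,\langle v_{j}-v_{i},u_{i}\rangle}
\]
define a parabolic operator. For every $i$ it satisfies
\[
(\triangle v)_{i}=u_{i}\qquad\text{and}\qquad\prod_{j\neq i}a_{ij}=(d\rho_{i})^{-d}.
\]
\end{lem}

\begin{pf}
All the factors are positive at $u_{i}$. Hence $a_{ij}>0$, and $u_{i}$ is a local maximum of $\sum_{j\neq i}\log\langle v_{j}-v_{i},u\rangle$ on the unit sphere. The gradient of this function at $u_{i}$ must be normal to the sphere, so
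\[
\sum_{j\neq i}\frac{v_{j}-v_{i}}{\langle v_{j}-v_{i},u_{i}\rangle}=\mu u_{i}
\]
for some $\mu$. Taking the inner product with $u_{i}$ gives $\mu=d$, which is the first identity. The second is the definition of $\rho_{i}$. \qed
\end{pf}

\section{Monotonicity}

We next compare the solid angle at a vertex with its reach. Put $m=d-1$. For an $m$-simplex $T\subset\mathbb{R}^{m}$, the cone generated by $\{1\}\times T\subset\mathbb{R}^{d}$ has solid angle
\[
\alpha(T)=\frac{1}{|S^{d-1}|}\int_{T}w(|x|)\,dx,\qquad w(t)=\left(1+t^{2}\right)^{-d/2}.
\]
Let $F(s)$ be the value of $\alpha(T)$ when $T$ is regular, is centered at the origin, and has volume $s$. The function $F$ is strictly increasing.

As in the proof of (\ref{monotone}), we use a path which exchanges the roles of two vertices. Here its midpoint is the classical Steiner symmetrization along an edge. B\"{o}r\"{o}czky \cite{boroczky} used symmetrization for a related extremal problem about spherical simplices. We include the short proof of the statement we need.

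\begin{lem}
\label{symmetrize}Every $m$-simplex $T$ of volume $s$ satisfies $\alpha(T)\leq F(s)$.
\end{lem}

\begin{pf}
We first show that $\alpha$ has a maximum among simplices of volume $s$. Fix $R>0$ and a positive integer $N$, and suppose that $T$ contains a point $q$ with $|q|\geq(3N+1)R$. Let $K$ be the part of $T$ in the ball of radius $R$ about the origin.

If $K$ is nonempty, a segment from a point of $K$ to $q$ contains points $q_{1},\ldots,q_{N}$ at mutual distances at least $3R$. The sets $\frac{1}{2}(K+q_{k})$ are disjoint and lie in $T$, so $K$ has volume at most $2^{m}s/N$. Whether or not $K$ is empty,
\[
\int_{T}w(|x|)\,dx\leq\frac{2^{m}s}{N}+s\,w(R).
\]
The right side is arbitrarily small for large $R$ and $N$. A maximizing sequence therefore stays in a bounded set, and a subsequence converges to a maximizer $T$.

Let $p$ and $p^{\prime}$ be two vertices of $T$, and let $e$ be the unit vector along $p-p^{\prime}$. Write points as $y+ze$ with $y\perp e$. Let $\sigma$ be the affine map which exchanges $p$ and $p^{\prime}$ and fixes the other vertices. It moves every point parallel to $e$, and its linear part sends $e$ to $-e$. Hence
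\[
\sigma(y+ze)=y+\left(2c(y)-z\right)e
\]
for an affine function $c$. Since $\sigma(T)=T$, the chord of $T$ over $y$ has its midpoint at $z=c(y)$.

For $0\leq t\leq1$ let $T_{t}$ be the image of $T$ under the shear
\[
y+ze\mapsto y+\left(z-2t\,c(y)\right)e.
\]
This is a path of simplices of volume $s$ from $T$ to its mirror image in $e^{\perp}$. The chords of $T_{1/2}$ have the same lengths as those of $T$ and are centered at $z=0$.

Since $w$ is strictly decreasing, the integral of $w(|y+ze|)$ over an interval of given positive length is largest exactly when the interval is centered at $z=0$. So $\alpha(T_{1/2})>\alpha(T)$ unless $c$ vanishes identically. By maximality $c=0$, and $\sigma$ is the reflection in $e^{\perp}$.

Every transposition of the vertices of $T$ is thus induced by an isometry fixing the origin. It follows that $T$ is regular and centered at the origin. \qed
\end{pf}

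\begin{cor}
\label{reach and angle}In a $d$-simplex of volume $V$, every vertex satisfies
\[
\alpha_{i}\leq F(s_{i}),\qquad\text{where }s_{i}=\frac{dV}{\rho_{i}^{d}}.
\]
\end{cor}

\begin{pf}
The hyperplane $\langle x,u_{i}\rangle=1$ is at distance one from the origin. It meets $C_{i}$ in the $m$-simplex with vertices $(v_{j}-v_{i})/\langle v_{j}-v_{i},u_{i}\rangle$. Together with the origin, these points span a $d$-simplex of volume $V/\rho_{i}^{d}$ and height one. So the section has volume $s_{i}$, and Lemma \ref{symmetrize} applies. \qed
\end{pf}

To treat the product of the angles we need one more property of $F$. The function $\log F(e^{t})$ is concave in $t$, as we show in Appendix A.

\section{Proof of the maximum principle}

Let $V_{\ast}$ be the volume of a regular $d$-simplex inscribed in the unit sphere. Its height is $n/d$. Cutting the cone at one of its vertices by the hyperplane parallel to the opposite face at distance one, we find that
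\[
\alpha_{\ast}=F(s_{\ast}),\qquad s_{\ast}=dV_{\ast}\left(\frac{d}{n}\right)^{d}.
\]

Now take any $d$-simplex, of volume $V$, and let $\triangle$ be the operator of Lemma \ref{signs}. By Proposition \ref{parabolic}(b), the unit vectors $u_{i}=(\triangle v)_{i}$ span a simplex of volume $\tau V$.

The $n\times n$ matrix with rows $(d^{-1/2},u_{i})$ has determinant $\pm d^{-1/2}d!\,\tau V$, and each row has length $(n/d)^{1/2}$. By Hadamard's inequality, among matrices of this form the absolute value of the determinant is largest exactly when the rows are orthogonal. Orthogonality means that $\langle u_{i},u_{j}\rangle=-1/d$ for $i\neq j$, so that the $u_{i}$ span a regular simplex. Therefore
\begin{equation}
\tau V\leq V_{\ast}, \label{upper}
\end{equation}
with equality only if the $u_{i}$ span a regular simplex.

Let $\bar{\rho}$ be the geometric mean of the $n$ reaches. Proposition \ref{parabolic}(c) and Lemma \ref{signs} give
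\begin{equation}
\tau\geq n^{d}\prod_{i}(d\rho_{i})^{-d/n}=\left(\frac{n}{d\bar{\rho}}\right)^{d}. \label{lower}
\end{equation}
Combining (\ref{upper}) and (\ref{lower}), we see that the geometric mean $\bar{s}$ of the numbers $s_{i}$ satisfies
\begin{equation}
\bar{s}=\frac{dV}{\bar{\rho}^{\,d}}\leq dV_{\ast}\left(\frac{d}{n}\right)^{d}=s_{\ast}. \label{mean}
\end{equation}

Suppose that equality holds in (\ref{mean}). Equality in (\ref{lower}) forces all the coefficients to have a common value $a$. Then $u_{i}=an(g-v_{i})$, where $g$ is the centroid of the $v_{i}$. Equality in (\ref{upper}) says that the $u_{i}$ span a regular simplex, so the $v_{i}$ do as well. Thus (\ref{mean}) is strict for every simplex which is not regular.

Let $M$ be a vertex of largest reach. Then $s_{M}\leq\bar{s}$, so Corollary \ref{reach and angle} gives
\[
\alpha_{M}\leq F(\bar{s})\leq F(s_{\ast})=\alpha_{\ast}.
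\]
Using all the vertices and the concavity of $\log F(e^{t})$, we also get
\[
\prod_{i}\alpha_{i}\leq\prod_{i}F(s_{i})\leq F(\bar{s})^{n}\leq\alpha_{\ast}^{n}.
\]
Since $F$ is strictly increasing, both estimates are strict unless the simplex is regular. We have arrived at our main result.

\begin{thm}
\label{main}Let $d\geq2$. The solid angles of every Euclidean $d$-simplex satisfy
\[
\prod_{i=0}^{d}\alpha_{i}\leq\alpha_{\ast}^{d+1}.
\]
Moreover, $\alpha_{M}\leq\alpha_{\ast}$ at any vertex $M$ of largest reach. In each statement, equality holds if and only if the simplex is regular.
\end{thm}

\begin{cor}
\label{smallest}The smallest solid angle of a $d$-simplex is at most $\alpha_{\ast}$, with equality only for the regular simplex. In particular it is
\[
O\left(\sqrt{d}\left(\frac{e}{2\pi d}\right)^{d/2}\right).
\]
\end{cor}

\begin{pf}
Only the last statement remains to be checked. The part of the cone at a vertex of a regular simplex lying within one height of that vertex is contained in the simplex. Hence $\alpha_{\ast}$ is at most $V_{\ast}(d/n)^{d}$ divided by the volume of the unit ball. The equality case of Hadamard's inequality above gives $d!\,V_{\ast}=n^{n/2}d^{-d/2}$, so
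\[
\alpha_{\ast}\leq\frac{\sqrt{n}}{d!}\left(\frac{d}{n}\right)^{d/2}\frac{\Gamma(1+d/2)}{\pi^{d/2}}.
\]
Now apply Stirling's formula. \qed
\end{pf}

The theorem passes to negative curvature by Slepian's inequality \cite{slepian}. This states that, for a centered Gaussian vector with unit variances, the probability that all coordinates are nonnegative does not decrease when the correlations are increased.

\begin{cor}
The solid angles of a compact hyperbolic $d$-simplex satisfy $\prod_{i}\alpha_{i}\leq\alpha_{\ast}^{d+1}$.
\end{cor}

\begin{pf}
Put the center of the inscribed ball at the origin of the Klein model. We then see a Euclidean simplex whose faces lie in hyperplanes $\langle x,\nu_{j}\rangle=t$, with $|\nu_{j}|=1$ and $0<t<1$. The hyperbolic unit normals of these faces have inner products
\[
\frac{\langle\nu_{j},\nu_{k}\rangle-t^{2}}{1-t^{2}}\leq\langle\nu_{j},\nu_{k}\rangle .
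\]
In either geometry, a solid angle is the orthant probability of the Gaussian vector whose correlations are the inner products of the normals at that vertex. So each hyperbolic angle is at most the corresponding Euclidean one, and Theorem \ref{main} applies. \qed
\end{pf}

\section{Pach's selection constant}

Given sets $Y_{0},\ldots,Y_{d}\subset\mathbb{R}^{d}$, a \emph{transversal} is a choice of one point $y_{i}$ from each $Y_{i}$. Pach \cite{pach} proved that there is a constant $c>0$, depending only on $d$, with the following property. For any disjoint $N$-point sets $X_{0},\ldots,X_{d}$ whose union is in general position, there are subsets $Y_{i}\subset X_{i}$ with $|Y_{i}|\geq cN$ and a point lying in the convex hull of every transversal of the $Y_{i}$. Let $c_{d}$ be the supremum of such constants.

The upper bound for $c_{d}$ in \cite{kkppt} is $2^{d}$ times their bound for the smallest solid angle. We follow their argument, which confines each $Y_{i}$ to a cone. By distributing the points over a hemisphere instead of a ball, we reduce the factor $2^{d}$ to $2$. The next lemma is a form of their separation step.

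\begin{lem}
\label{corners}Let $Y_{0},\ldots,Y_{d}$ be nonempty finite sets, and suppose that the origin is interior to the convex hull of every transversal. Then there are linear forms $\xi_{0},\ldots,\xi_{d}$ which span the dual of $\mathbb{R}^{d}$, have sum zero, and satisfy $\xi_{j}>0$ on $Y_{i}$ whenever $i\neq j$.
\end{lem}

\begin{pf}
For a transversal $y$ put $D_{j}=(-1)^{j}\det(y_{i})_{i\neq j}$, so that $\sum D_{j}y_{j}=0$. By hypothesis the $D_{j}$ are nonzero and have a common sign. Changing $y_{k}$ does not change $D_{k}$, so this sign is the same for all transversals.

By multilinearity, any points $z_{i}\in\operatorname{conv}Y_{i}$, $i\neq j$, are linearly independent. Hence the origin is not in the convex hull of $\bigcup_{i\neq j}Y_{i}$, and some linear form $\xi_{j}$ is positive on this union.

Fix a transversal and a relation $\sum b_{i}y_{i}=0$ with all $b_{i}>0$. The matrix with entry $b_{i}\xi_{j}(y_{i})$ in row $j$ and column $i$ has zero row sums and positive entries off the diagonal. It is therefore a parabolic operator. By Proposition \ref{parabolic}(a) it has rank $d$, so the $\xi_{j}$ span the dual space. By the same proposition $\sum_{j}\tau_{j}\xi_{j}$ vanishes at every $y_{i}$, hence identically. Replace $\xi_{j}$ by $\tau_{j}\xi_{j}$. \qed
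\end{pf}

\begin{prop}
For every $d\geq2$ we have $c_{d}\leq2\alpha_{\ast}$.
\end{prop}

\begin{pf}
Identify $x\in\mathbb{R}^{d}$ with the direction of $(x,1)$ in the upper half of $S^{d}$. Let $\mu$ be the uniform probability measure on this hemisphere. Given a point $p$ and spanning linear forms $\xi_{0},\ldots,\xi_{d}$ with sum zero, put
\[
K_{i}=\left\{x:\xi_{j}(x-p)\geq0\text{ for all }j\neq i\right\}.
\]
We claim that
\begin{equation}
\min_{i}\mu(K_{i})\leq2\alpha_{\ast}. \label{small corner}
\end{equation}
The forms $\eta_{j}(x,z)=\xi_{j}(x-zp)$ on $\mathbb{R}^{d+1}$ have sum zero, and their common kernel is the line through $(p,1)$. So the inequalities $\eta_{j}\geq-1$ define a $d$-simplex in the orthogonal complement of that line. The set $\{\eta_{j}\geq0\text{ for }j\neq i\}$ is the orthogonal product of the line with the $i$th cone of this simplex. The fraction of $S^{d}$ which it covers is therefore the $i$th solid angle. Its intersection with the upper hemisphere is $K_{i}$, so (\ref{small corner}) follows from Corollary \ref{smallest}.

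Fix $\varepsilon>0$, and let each $X_{i}$ consist of $N$ independent points with law $\mu$. Intersections of $d$ half-spaces form a class of finite VC dimension, so the law of large numbers holds uniformly over them \cite{vc}. For large $N$ we may therefore choose the $X_{i}$ so that
\[
|X_{i}\cap K|\leq\left(\mu(K)+\varepsilon\right)N
\]
for every $i$ and every such intersection $K$. We may also assume two conditions which hold almost surely. The points are in general position, and no $d+1$ hyperplanes spanned by disjoint $d$-tuples of them have a common point.

Suppose that $Y_{i}\subset X_{i}$ and that $p$ lies in the convex hull of every transversal. Choose a maximal family of disjoint $d$-tuples of points whose hyperplanes contain $p$, and delete these points from the $Y_{i}$. At most $d^{2}$ points are deleted, and $p$ is interior to the convex hull of every remaining transversal.

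If some $Y_{i}$ has been emptied, it had at most $d^{2}$ points. Otherwise Lemma \ref{corners}, with $p$ as the origin, places the remainder of each $Y_{i}$ in a set $K_{i}$ as above. In either case (\ref{small corner}) gives
\[
\min_{i}|Y_{i}|\leq\left(2\alpha_{\ast}+\varepsilon\right)N+d^{2}.
\]
Let $N\rightarrow\infty$ and then $\varepsilon\rightarrow0$. \qed
\end{pf}

\section{Further remarks}

The geometric mean in Theorem \ref{main} cannot be replaced by the arithmetic mean when $d=3$. If a vertex of a tetrahedron approaches an interior point of the opposite face, its solid angle tends to $1/2$, while $4\alpha_{\ast}<0.18$.

One may ask more generally whether every $d$-simplex has a $k$-dimensional face whose interior angle is at most the corresponding angle of the regular simplex. We have treated $k=0$. The case $k=d-2$ is elementary, since among $d+1$ unit vectors with a positive linear relation some two have inner product at most $-1/d$. We have not been able to settle the intermediate cases. A proof cannot simply bound the product of the angles. For a very tall pyramid over an equilateral triangle, the product of the six dihedral angles approaches $(\pi^{2}/6)^{3}>4.4$, whereas for the regular tetrahedron it is less than $3.5$.

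In dimension three, Proposition \ref{conformal} shows that the four angles of any tetrahedron are bounded by the corresponding angles of some conformal tetrahedron. It would be interesting to identify the simplices which play this role for $d\geq4$.

Finally, our bound for $c_{d}$ improves that of \cite{kkppt} by a factor of the form $(C\log d)^{d/2}$, but it does not change the leading term $-\frac{1}{2}d\log d$ of its logarithm. It remains far from the lower bound $2^{-O(d^{2}\log d)}$ of Fox, Pach and Suk \cite{foxpachsuk}.

\section*{Appendix A}

Here we establish the concavity used in Section 6. We rely on Pr\'{e}kopa's theorem \cite{prekopa}: if $G(t,y)$ is a log-concave function on $\mathbb{R}\times\mathbb{R}^{d}$, then $\int G(t,y)\,dy$ is log-concave in $t$. Applying it in logarithmic coordinates is a known device, used for instance for unconditional convex sets in \cite{cfm}.

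\begin{prop}
The function $t\mapsto\log F(e^{t})$ is concave.
\end{prop}

\begin{pf}
Let $T\subset\mathbb{R}^{m}$ be a regular simplex of volume one centered at the origin. Its barycentric subdivision has $(m+1)!=d!$ pieces, which are permuted transitively by the symmetries of $T$. One piece has vertices $g_{0},\ldots,g_{m}$, where $g_{k}$ is the centroid of the $k$-dimensional face in a flag, and $g_{m}=0$.

The vector $g_{k-1}-g_{k}$ is parallel to the $k$-dimensional face and orthogonal to the $(k-1)$-dimensional face. These $m$ vectors are therefore mutually orthogonal. In orthonormal coordinates along them the piece is
\[
\left\{1\geq\frac{x_{1}}{l_{1}}\geq\cdots\geq\frac{x_{m}}{l_{m}}\geq0\right\},
\]
where $l_{k}=|g_{m-k}-g_{m-k+1}|$. It follows that $F(e^{t})$ is $d!$ times the standard Gaussian measure of
\[
\left\{(x_{0},\ldots,x_{m}):e^{t/m}x_{0}\geq\frac{x_{1}}{l_{1}}\geq\cdots\geq\frac{x_{m}}{l_{m}}>0\right\}.
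\]
Substituting $x_{k}=e^{y_{k}}$ gives
\[
F(e^{t})=\frac{d!}{(2\pi)^{d/2}}\int_{\mathbb{R}^{d}}\mathbf{1}_{\Omega}(t,y)\exp\left(\sum_{k=0}^{m}\Big(y_{k}-\frac{1}{2}e^{2y_{k}}\Big)\right)dy,
\]
where
\[
\Omega=\left\{(t,y):\frac{t}{m}+y_{0}\geq y_{1}-\log l_{1}\geq\cdots\geq y_{m}-\log l_{m}\right\}.
\]
The set $\Omega$ is convex and the exponent is concave. The integrand is thus log-concave in $(t,y)$, and Pr\'{e}kopa's theorem completes the proof. \qed
\end{pf}

\begin{thebibliography}{99}

\bibitem{akopyankarasev} A. Akopyan and R. Karasev, Bounding minimal solid angles of polytopes, arXiv:1505.05263.

\bibitem{boroczky} K. B\"{o}r\"{o}czky, On an extremum property of the regular simplex in $S^{d}$, in: Intuitive Geometry (Si\'{o}fok, 1985), Colloq. Math. Soc. J\'{a}nos Bolyai 48, North-Holland, 1987, 117--121.

\bibitem{cooperrivin} D. Cooper and I. Rivin, Combinatorial scalar curvature and rigidity of ball packings, Math. Res. Lett. 3 (1996) 51--60.

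\bibitem{cfm} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, J. Funct. Anal. 214 (2004) 410--427.

\bibitem{foxpachsuk} J. Fox, J. Pach and A. Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, SIAM J. Comput. 45 (2016) 2199--2223.

\bibitem{gaddum} J. W. Gaddum, The sums of the dihedral and trihedral angles in a tetrahedron, Amer. Math. Monthly 59 (1952) 370--371.

\bibitem{glickenstein} D. Glickenstein, A maximum principle for combinatorial Yamabe flow, Topology 44 (2005) 809--825.

\bibitem{kkppt} R. Karasev, J. Kyn\v{c}l, P. Pat\'{a}k, Z. Pat\'{a}kov\'{a} and M. Tancer, Bounds for Pach's selection theorem and for the minimum solid angle in a simplex, Discrete Comput. Geom. 54 (2015) 610--636.

\bibitem{pach} J. Pach, A Tverberg-type result on multicolored simplices, Comput. Geom. 10 (1998) 71--76.

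\bibitem{prekopa} A. Pr\'{e}kopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973) 335--343.

\bibitem{slepian} D. Slepian, The one-sided barrier problem for Gaussian noise, Bell System Tech. J. 41 (1962) 463--501.

\bibitem{tutte} W. T. Tutte, The dissection of equilateral triangles into equilateral triangles, Proc. Cambridge Philos. Soc. 44 (1948) 463--482.

\bibitem{vc} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, Theory Probab. Appl. 16 (1971) 264--280.

\end{thebibliography}

\end{document}
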